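\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exa}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Uniqueness and stability in determining two coefficients of a planar
acoustic equation by a finite number of plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

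\begin{document}
\maketitle

\begin{abstract}
We study the recovery of both coefficients of the equation
$\rho\pd_t^2u-\dv(p\nabla u)=0$ in $\R^2$. The medium is initially at rest and
is probed by finitely many plane pulses, which are recorded on an arbitrary
open set outside it. We prove that finitely many pulses determine every
penetrable body with a contrast in $p$ along its boundary. The body may have
components of opposite contrast, and in its interior $p$ and $\rho$ may be any
measurable functions with positive upper and lower bounds. No convexity,
non-trapping, smallness or genericity is assumed of the medium. If the contrast
in $p$ has one sign and the excess mass is not zero, then two explicit pulses
suffice, and they give a logarithmic stability estimate in finite time.
\end{abstract}

\section{Statement of the problem}\label{S1}
\subsection{Introduction}

This paper concerns the simultaneous determination of $\rho(x)$ and $p(x)$ in
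\begin{equation}\label{wave}
\rho(x)\pd_t^2u-\dv(p(x)\nabla u)=0
\end{equation}
from finitely many waves sent in from outside the unknown region.

Beilina, Cristofol, Li and Yamamoto \cite{BCLY} proved Lipschitz stability for
this pair of coefficients by the method of Bukhgeim and Klibanov \cite{BK}; see
\cite{IY,SU} for a single coefficient. The method needs initial states that are
prescribed and non-degenerate throughout the unknown region, and a
pseudoconvexity condition on the unknown speed. The computations in \cite{BCLY}
treat the experiment that one would like to understand: a plane pulse meets
several strong inclusions in a two-dimensional medium, and the echo is recorded
on one side. The theorems of \cite{BCLY} do not cover this experiment.

Much less is known for a medium at rest. Rakesh and Salo \cite{RS} recovered a
potential, with constant speed, from two opposite plane waves. Speeds close to
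a constant are treated in \cite{MPS}. Oksanen, Rakesh and Salo showed that
finitely many plane waves distinguish a smooth metric from the Euclidean one
\cite{ORS1}. In \cite{ORS2} they compare two variable speeds, using additional
``complementary'' solutions, when one of the speeds satisfies pseudoconvexity,
no-caustics and spanning conditions. Klibanov, Li and Niu \cite{KLN} use one
point source in $\R^3$, for smooth speeds with regular geodesics and after
discretizing the time variable. Geometric conditions can also be avoided by
packing infinitely many sources into one specially designed input, as in
\cite{HLO}. We know of no earlier global uniqueness theorem for a general
principal coefficient which uses finitely many plane waves and allows caustics
and trapped rays.

Here we prove such theorems in two dimensions, for both coefficients at once.
The reason why few waves suffice is the following. The Laplace transform of a
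planar wave depends holomorphically on $\tau$ and $\tau^2\log\tau$ near
$\tau=0$. By separating the powers of $\log\tau$ we obtain, from one incident
wave $\xi$, the response to all the waves $A\xi,A^2\xi,\dots$, where $A$ is a
self-adjoint version of the far field operator. These waves are complete if we
start with enough directions to exhaust every eigenspace of $A$. So the issue
is to bound the multiplicities of $A$, for a contrast of either sign. We reduce
this to a bound on the nullity of truncated polarization tensors, which we
obtain from a commutator estimate. The waves then determine the whole
Dirichlet-to-Neumann map.

Several ingredients are known. For logarithmic low frequency expansions see
\cite{V,CD}. The boundary integral equation of Section~\ref{S2} is of the type
introduced by Nachman \cite{N}, who also separated two coefficients by using
two frequencies. Polarization tensors of variable conductivities and their
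positivity are studied in \cite{ADKL}. The commutator estimate adapts an idea of
Berger and Shaw \cite{BS}, familiar also for orthogonal polynomials \cite{Si}.
At the end we apply the solution of the planar Calder\'on problem by Astala and
P\"aiv\"arinta \cite{AP}, and its stability, due to Clop, Faraco and Ruiz
\cite{CFR}.

Section~\ref{S2} contains the key low frequency estimate, and
Section~\ref{S3} the study of the polarization form. The three theorems are
proved in Section~\ref{S4}. Section~\ref{S5} says what remains open.

\subsection{Settings and main results}

Let $\Om\subset\R^2$ be a non-empty bounded open set such that
$\R^2\setminus\overline\Om$ is connected. After scaling we may assume
$\overline\Om\subset\{|x|<1/2\}$. Let $\omega$ be any non-empty bounded open
set with $\overline\omega\cap\overline\Om=\emptyset$. For $M\ge1$ we put
$$
\UU_M=\{(p,\rho)\ \text{measurable};\ M^{-1}\le p,\rho\le M\ \text{in }\R^2,\
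p=\rho=1\ \text{outside }\Om\},\qquad \UU=\bigcup_{M}\UU_M .
$$
We fix a real pulse $F\in C_0^\infty((1,\infty))$, $F\not\equiv0$, and write
$d_\theta=(\cos\theta,\sin\theta)$. We denote by $u(p,\rho,\theta)$ the weak
solution of \eqref{wave} in $\R^2\times\R$ with
$$
u(x,t)=F(t-x\cdot d_\theta)\qquad\text{for }t\le0 .
$$
In particular $u=\pd_tu=0$ in $\Om$ at $t=0$. We say that the directions
$\theta_1,\dots,\theta_N$ \emph{determine} $(p,\rho)$ if the only
$(q,\sigma)\in\UU$ with
$$
u(p,\rho,\theta_i)=u(q,\sigma,\theta_i)\quad\text{in }\omega\times(0,\infty),
\qquad i=1,\dots,N,
$$
is $(p,\rho)$ itself. Nothing further is assumed about $(q,\sigma)$.

The first theorem uses the following condition.
\begin{itemize}
\item[(S)] $p\not\equiv1$, and there are a compact set $G$, an open set
$O\supset G$ and $c>0$ such that $|p-1|\ge c$ in $O\setminus G$, and the sets
$\{p>1\}\setminus G$ and $\{p<1\}\setminus G$ are at a positive distance from
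each other. Empty sets are allowed.
\end{itemize}

\begin{theorem}\label{T1}
Let $(p,\rho)\in\UU$ and let $p$ satisfy {\rm(S)}. Then there is an integer
$N$, depending only on $p$, such that almost every
$(\theta_1,\dots,\theta_N)\in\R^N$ determines $(p,\rho)$. If $p-1$ does not
change sign, then $N=4$ is admissible.
\end{theorem}

\begin{exa}
Let $\Om_0\subset\Om$ be a non-empty open set, not necessarily connected, with
$p=1$ outside $\Om_0$. Suppose that near $\pd\Om_0$ the function $p|_{\Om_0}$
is continuous up to the boundary, with boundary values different from $1$. Then
(S) holds with $O=\Om_0$ and
$G=\{x\in\Om_0;\ \mathrm{dist}(x,\pd\Om_0)\ge\eta\}$ for small $\eta$. Thus
Theorem~\ref{T1} covers every such penetrable body, whatever it contains, and
$\Om_0$ is among the unknowns. With $G=O=\emptyset$, it also covers any finite
collection of separated positive and negative smooth bumps.
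\end{exa}

The number $N$ is governed by a static quantity. Let $\HH_m$ be the
$2m$-dimensional space of real harmonic polynomials of degree at most $m$ that
vanish at the origin. The \emph{polarization form} is the quadratic form
\begin{equation}\label{Q}
Q_p(H)=\min_{\nabla v\in L^2(\R^2)}\int_{\R^2}
\bigl(|\nabla v|^2+(p-1)|\nabla(H+v)|^2\bigr)dx,\qquad H\in\HH_m .
\end{equation}
Its matrix entries are the contracted generalized polarization tensors of $p$.
We set
$$
\nu(p)=\sup_{m\ge1}\ (\text{nullity of }Q_p\text{ on }\HH_m).
$$
We shall show that (S) implies $\nu(p)<\infty$, and that $N=2\nu(p)+4$ works.
When $\nu(p)=0$ we can say more.

\begin{theorem}\label{T2}
Let $(p,\rho)\in\UU$ satisfy $\nu(p)=0$ and $\int(\rho-1)dx\ne0$. Then any two
directions with $(\theta_1-\theta_2)/\pi\notin\mathbb{Q}$ determine $(p,\rho)$.
The condition $\nu(p)=0$ holds whenever $p\not\equiv1$ and $p-1$ does not
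change sign.
\end{theorem}

\begin{rmk}\label{R1}
Let an \emph{arbitrary} body, with measurable coefficients $p^*,\rho^*$ bounded
above and below by positive constants, fill $\Om$ and be immersed in a
homogeneous fluid with constants $p_0,\rho_0$. After rescaling time,
$p=p^*/p_0$ and $\rho=\rho^*/\rho_0$ in $\Om$. By Theorem~\ref{T2} and
Lemma~\ref{Lsign} below, two plane waves determine the body, provided that
$\rho_0$ is not the mean of $\rho^*$ and that $p_0$ avoids a countable subset
of $[\inf p^*,\sup p^*]$.
\end{rmk}

For stability we fix $0<s<1/2$ and use the class
$$
\UU_{M,s}=\{(p,\rho)\in\UU_M;\ \|p-1\|_{H^s(\R^2)}\le M,\
\|\rho-1\|_{H^s(\R^2)}\le M\},
$$
which allows jumps across Lipschitz curves.

\begin{theorem}\label{T3}
Assume that $|\sin m(\theta_1-\theta_2)|\ge M^{-m}$ for all $m\ge1$. Then there
are $C,\kappa>0$, depending only on $M,s,\Om,\omega,F$, with the following
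property. Let $(p,\rho),(q,\sigma)\in\UU_{M,s}$, let $p-1$ have one sign, and
let
\begin{equation}\label{contrast}
\Bigl|\int(p-1)dx\Bigr|\ge M^{-1},\qquad \Bigl|\int(\rho-1)dx\Bigr|\ge M^{-1}.
\end{equation}
If $T\ge1$, $0<\delta\le1/2$ and
$\sum_{i=1}^2\|u(p,\rho,\theta_i)-u(q,\sigma,\theta_i)\|_{L^2(\omega\times(0,T))}
\le\delta$, then
\begin{equation}\label{stab}
\|p-q\|_{L^2(\Om)}+\|\rho-\sigma\|_{L^2(\Om)}
\le C\bigl(|\log\delta|^{-\kappa}+T^{-\kappa}\bigr).
\end{equation}
\end{theorem}

For example, one may take the directions $(1,0)$ and $(3/5,4/5)$ when $M\ge5$,
because $5^m\sin m(\theta_1-\theta_2)$ is then a non-zero integer.

\begin{exa}
One wave, or the two opposite waves used in \cite{RS}, can miss a body that
satisfies (S). Let $p$ be a neutral coated disc of Hashin and Shtrikman
\cite{HS}. There is $\Phi$ with $\dv(p\nabla\Phi)=0$ and $\Phi=x\cdot d_\theta$
outside the disc, and $|\nabla\Phi|$ is bounded above and below. Put
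$\rho=p|\nabla\Phi|^2$. Then $F(t\mp\Phi(x))$ solve \eqref{wave}, so that the
directions $\theta$ and $\theta+\pi$ produce no scattered wave outside the disc.
\end{exa}

\section{A low frequency estimate for one plane wave}\label{S2}

Let $(p,\rho),(q,\sigma)\in\UU_M$. Unless stated otherwise, $C$ and $c$ are
positive constants that depend only on $M,\Om,\omega,F$, and on $s$ where it
occurs.

Let $B$ be the unit disc. We identify $L^2(\pd B,d\varphi/2\pi)$ with
$\ell^2(\mathbb{Z})$ through the basis $e_j=e^{ij\varphi}$, and write
$(\cdot,\cdot)$ and $\|\cdot\|$ for its scalar product and norm. The same
bracket pairs $\ell^1$ with $\ell^\infty$. Let $\Pi_m$ be the orthogonal
projection onto the span of $e_j$, $|j|\le m$.

For small complex $\la$, the Dirichlet problem for
$\dv(p\nabla U)=\la\rho U$ in $B$ is coercive. Let $\Lambda(\la)$ be its
Dirichlet-to-Neumann map. Let $\wt\Lambda(\la)$ and $\Lambda^0(\la)$ be the
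maps for $(q,\sigma)$ and $(1,1)$, and put $R=\Lambda-\Lambda^0$ and
$\wt R=\wt\Lambda-\Lambda^0$.

Let $I_j,K_j,J_j$ be the usual Bessel functions. By Graf's addition theorem,
the operators on $\pd B$ with kernels $K_0(\tau|x-y|)$ and $I_0(\tau|x-y|)$ are
$$
S(\tau)=\diag\bigl(I_j(\tau)K_j(\tau)\bigr),\qquad
X(\tau)=\diag\bigl((-1)^jI_j(\tau)^2\bigr).
$$
Since $K_0(z)+I_0(z)\log z$ is an entire function of $z^2$, we have
\begin{equation}\label{split}
S(\tau)=S_0(\tau^2)-(\log\tau)X(\tau).
\end{equation}
Here $S_0$ is an entire family of bounded diagonal operators, self-adjoint for
real argument. The kernel of $S_0(0)$ is $-\log|x-y|$ plus a constant, so
$S_0(0)=(2\Lambda^0(0))^{-1}$ on $e_0^\perp$. We define
$$
W=R(1+S_0R)^{-1},\qquad Y=(\Lambda-\wt\Lambda)(1+S_0R)^{-1},\qquad
m_\rho=\frac1{2\pi}\int(\rho-1)dx .
$$
Note that $W$ depends only on $(p,\rho)$. Our goal is to show that $Y$ vanishes
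or is small.

\begin{lemma}\label{LW}
There is $\la_0\in(0,1)$, depending only on $M$, such that $R$,
$(1+S_0R)^{-1}$, $W$ and $Y$ are holomorphic and bounded by $C$ on $\ell^2$ for
$|\la|\le\la_0$. For real $\la$ the operator $W(\la)$ is self-adjoint. Moreover
\begin{gather}
W(0)e_0=0,\qquad (W(\la)e_0,e_0)=m_\rho\la+O(\la^2),\label{W0}\\
2\pi(W(0)H,H)=Q_p(H),\qquad H\in\HH_m,\label{WQ}\\
\|Y(\la)(1-\Pi_m)\|\le C(2/3)^m.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
Let $U_f$ and $U^0_f$ be the solutions with boundary value $f$ for $(p,\rho)$
and for $(1,1)$. Green's formula gives
\begin{equation}\label{green}
2\pi(Rf,\overline g)=\int_\Om\bigl((p-1)\nabla U_f\cdot\nabla U^0_g
+\la(\rho-1)U_fU^0_g\bigr)dx,
\end{equation}
and coercivity gives $\|U_f-U_f^0\|_{H^1(B)}\le C\|U_f^0\|_{H^1(\Om)}$. We have
$U^0_{e_j}=e^{ij\varphi}I_j(\sqrt\la|x|)/I_j(\sqrt\la)$. By the power series of
$I_j$, its norm in $H^1(\Om)$ is at most $C(1+|j|)2^{-|j|}$. Hence
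\begin{equation}\label{Rjl}
|(Re_j,e_l)|+|(\wt Re_j,e_l)|\le C(2/3)^{|j|+|l|}.
\end{equation}
So $R$ is a holomorphic family of compact operators. Clearly
$R(\la)^*=R(\overline\la)$ and $R(0)e_0=0$. Taking $f=g=1$ in \eqref{green}
gives $(Re_0,e_0)=m_\rho\la+O(\la^2)$.

Let $\la=0$. Then $1+S_0R$ fixes $e_0$ and preserves $e_0^\perp$. For
$g\perp e_0$, let $h\perp e_0$ solve the coercive equation
$(\Lambda+\Lambda^0)h=Rg$, that is,
\begin{equation}\label{hh}
2\Lambda^0h=R(g-h).
\end{equation}
Then $\|h\|\le C\|g\|$ and $(1+S_0R)(g-h)=g$. By the Fredholm alternative,
$1+S_0R$ has a uniformly bounded inverse at $\la=0$, and hence for
$|\la|\le\la_0$. The identities
$$
W=(1+RS_0)^{-1}R,\qquad W=R-RS_0W,\qquad Y=R-\wt R-YS_0R
$$
give the self-adjointness of $W$, \eqref{W0} and \eqref{tail}.

Finally, the integral in \eqref{Q} equals
$$
\int_{\R^2\setminus B}|\nabla v|^2dx+\int_Bp|\nabla(H+v)|^2dx
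-\int_B\bigl(|\nabla H|^2+2\nabla H\cdot\nabla v\bigr)dx .
$$
Its minimum over all $v$ with trace $-h$ on $\pd B$ is
$2\pi\{2(\Lambda^0h,h)+(R(H-h),H-h)\}$, with the operators taken at $\la=0$.
This is least when \eqref{hh} holds with $g=H$. The value is then
$2\pi(R(H-h),H)=2\pi(W(0)H,H)$.
\end{proof}

For small $k>0$ we define
$$
D(k)=\diag\bigl(J_{|j|}(k)\bigr),\qquad A(k)=D(k)W(-k^2)D(k),\qquad
\xi_\theta=\bigl((-i)^{|j|}e^{-ij\theta}\bigr)_{j\in\mathbb{Z}}\in\ell^\infty .
$$
The operator $A(k)$ is compact and self-adjoint, and $D(k)\xi_\theta$ is the
trace of $e^{-ikx\cdot d_\theta}$ on $\pd B$. We shall often use the bounds
\begin{equation}\label{bessel}
\frac{k^j}{2^{j+1}j!}\le J_j(k)\le\frac{k^j}{2^jj!},\qquad j\ge0,\quad 0<k\le1.
\end{equation}
In particular $D(k)$ is injective, and it maps $\ell^\infty$ to $\ell^2$ and
$\ell^2$ to $\ell^1$.

\begin{proposition}\label{key}
There is a constant $L_0$ with the following property. Suppose that
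$$
\|u(p,\rho,\theta)-u(q,\sigma,\theta)\|_{L^2(\omega\times(0,T))}+e^{-T}\le\ep<1 .
$$
Let $L_0\le L\le|\log\ep|^{1/5}$ and $k=e^{-L}$. Let $\|y\|\le1$ and
$g(k)=D(k)Y(-k^2)^*y$. Then
\begin{equation}\label{moments}
|(A(k)^jg(k),\xi_{\theta'})|\le k^{L/40}\qquad\text{for all }j\ge0\text{ and }
\theta'\in\{\theta,\theta+\pi\}.
\end{equation}
If the two waves coincide in $\omega\times(0,\infty)$, then the left side of
\eqref{moments} is zero for all $0<k<\sqrt{\la_0}$.
\end{proposition}

\begin{proof}
Let $a(\tau)$ be the trace of $e^{-\tau x\cdot d_\theta}$ on $\pd B$, and put
$$
E(\tau,\ell)=Y(\tau^2)\bigl(1-\ell X(\tau)W(\tau^2)\bigr)^{-1}a(\tau).
$$
Since $X(\tau)=\Pi_0+O(\tau^2)$ and $\Pi_0W(0)=0$, we have
$\|X(\tau)W(\tau^2)\|\le C|\tau|^2$. So there is $c_0>0$ such that $E$ is
holomorphic and bounded by $C$ for $|\tau|^2\le\la_0$ and
$|\ell\tau^2|\le c_0$. We fix $w_0$ so large that $(e^w,w)$ lies in this region
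for all $w$ in the sector
$$
\Sigma=\{w=-w_0-\zeta;\ |\arg\zeta|<\pi/4\}.
$$

{\bf First Step: The data control $E(\tau,\log\tau)$.}
The function $v=u(p,\rho,\theta)-F(t-x\cdot d_\theta)$ vanishes for $t\le0$,
and it solves \eqref{wave} with a source in $C_0^\infty(\R;H^{-1}(\R^2))$. The
energy estimate gives $\|v(t)\|_{H^1(\R^2)}\le C(1+t)$. Let $\wh v$ and $\wh F$
be the Laplace transforms in $t$. We fix a non-degenerate compact interval
$\mathcal J\subset(0,e^{-w_0})$ on which $\wh F\ne0$. For $\tau\in\mathcal J$,
the function $U=e^{-\tau x\cdot d_\theta}+\wh v(\tau)/\wh F(\tau)$ solves
$\dv(p\nabla U)=\tau^2\rho U$ in $\R^2$.

Define $\wt U$ in the same way for $(q,\sigma)$, and let $V=U-\wt U$. Then
$$
\|V\|_{H^1(\R^2)}\le C,\qquad\|V\|_{L^2(\omega)}\le C\ep^c,\qquad
\Delta V=\tau^2V\ \text{ in }\R^2\setminus\overline\Om .
$$
The three-ball inequality along chains of balls (see \cite{ARRV}) and interior
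estimates give $|V|+|\nabla V|\le C\ep^c$ on $\pd B$. With $f=U|_{\pd B}$, it
follows from \eqref{Rjl} that
$$
\|(\Lambda-\wt\Lambda)f\|=\|\pd_nV-\wt\Lambda(V|_{\pd B})\|\le C\ep^c .
$$
The function $U-e^{-\tau x\cdot d_\theta}$ decays at infinity, so
$\Lambda f=\Lambda^0a+\diag(\tau K_j'/K_j)(f-a)$. Since
$I_j'K_j-I_jK_j'=1/\tau$, this is the equation $f+S(\tau)Rf=a$. By
\eqref{split}, the vector $\alpha=(1+S_0R)f$ satisfies
$\alpha-(\log\tau)XW\alpha=a$. As $(\Lambda-\wt\Lambda)f=Y\alpha$, we obtain
\begin{equation}\label{Esmall}
\|E(\tau,\log\tau)\|\le C\ep^c,\qquad\tau\in\mathcal J .
\end{equation}

{\bf Second Step: Continuation around $\tau=0$.}
The function $E(e^w,w)$ is bounded and holomorphic in $\Sigma$. For large
$|\zeta|$ with $|\arg\zeta|\le\pi/8$, the harmonic measure of the segment
$\log\mathcal J$ in $\Sigma\setminus\log\mathcal J$ is at least
$c|\zeta|^{-2}$, by comparison with $\mathrm{Re}\,\zeta^{-2}$. For large $L_0$
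this applies at the points
$$
w^\pm_l=-L\pm i\pi/2+2\pi il,\qquad 0\le l<b:=\lfloor L/30\rfloor .
$$
They all satisfy $e^{w_l^\pm}=\pm ik$. The two constants theorem and
\eqref{Esmall} give
$$
\|E(\pm ik,w_l^\pm)\|\le C\ep^{c/L^2}\le Ce^{-cL^3}.
$$

{\bf Third Step: Interpolation in $\ell$.}
The function $\ell\mapsto E(\pm ik,\ell)$ is bounded by $C$ for
$|\ell|\le c_0k^{-2}$. We interpolate it at the $b$ nodes $w_l^\pm$, whose
mutual distances exceed $1$, and use Hermite's contour formula for the
remainder. For $|\ell|\le1$ we have $|\ell-w_l^\pm|\le2L$, and therefore
$$
\|E(\pm ik,\ell)\|\le Cb(2L)^be^{-cL^3}+C(4Lk^2/c_0)^b\le e^{-L^2/40}
$$
if $L_0$ is large. By Cauchy's inequality every Taylor coefficient in $\ell$
obeys the same bound. Now $X(\pm ik)=D(k)^2$, $a(ik)=D(k)\xi_\theta$ and
$a(-ik)=D(k)\xi_{\theta+\pi}$. So the coefficient of $\ell^j$ is
$Y(-k^2)D(k)A(k)^j\xi_{\theta'}$. Pairing it with $y$ gives \eqref{moments}.

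If the waves coincide, then \eqref{moments} holds for all $L\ge L_0$. Thus
$(A(k)^jg(k),\xi_{\theta'})$, which is analytic for $|k|<\sqrt{\la_0}$,
vanishes to infinite order at $k=0$.
\end{proof}

\section{The polarization form}\label{S3}

Taking $v=0$ in \eqref{Q} gives an upper bound, and minimizing the integrand
pointwise gives a lower bound:
\begin{equation}\label{bounds}
\int(1-p^{-1})|\nabla H|^2dx\le Q_p(H)\le\int(p-1)|\nabla H|^2dx .
\end{equation}
We write $z=x_1+ix_2$. The map $H\mapsto f=2\pd_zH$ is a real-linear bijection
from $\HH_m$ onto the space $\PP_m$ of complex polynomials in $z$ of degree
less than $m$, and $|\nabla H|=|f|$.

\begin{lemma}\label{Lnull}
If $p$ satisfies {\rm(S)}, then $\nu(p)<\infty$.
\end{lemma}

\begin{proof}
Let $d\mu=|p-1|1_{\R^2\setminus G}\,dx$. This measure is non-zero and
absolutely continuous, so $\PP_m$ is an $m$-dimensional subspace of $L^2(\mu)$.
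Let $\sfP$ be the orthogonal projection onto it, and let $\|\cdot\|_2$ be the
Hilbert--Schmidt norm.

The operator $(1-\sfP)z\sfP$ has rank at most one and norm at most one. We have
$\|z\sfP\|_2=\|\overline z\sfP\|_2$ because $|z|=|\overline z|$, and
$\|\sfP z\sfP\|_2=\|\sfP\overline z\sfP\|_2$ by taking adjoints. Subtracting
the squares gives
$\|(1-\sfP)\overline z\sfP\|_2=\|(1-\sfP)z\sfP\|_2\le1$. Hence
$\|[z,\sfP]\|_2^2\le2$ for every $m$.

By (S) there is a Lipschitz function $\chi$, with constant $\ell_\chi$, which
equals $1$ on $\{p>1\}\setminus G$ and $0$ on $\{p<1\}\setminus G$.
Multiplication by $\chi$ is an orthogonal projection in $L^2(\mu)$. If
$\mathsf K$ is the integral kernel of $\sfP$, then $[\chi,\sfP]$ has the kernel
$(\chi(z)-\chi(z'))\mathsf K(z,z')$. Therefore
$\|[\chi,\sfP]\|_2\le\ell_\chi\|[z,\sfP]\|_2$. The eigenvalues
$t_1,\dots,t_m\in[0,1]$ of $\sfP\chi\sfP$ on $\PP_m$ thus satisfy
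$$
\sum_{i=1}^mt_i(1-t_i)=\|(1-\sfP)\chi\sfP\|_2^2
=\tfrac12\|[\chi,\sfP]\|_2^2\le\ell_\chi^2 .
$$
Put $\eta=1/(4M^2)$. Let $\PP^+$ and $\PP^-$ be the spectral subspaces for
$t_i\ge1-\eta$ and for $t_i\le\eta$. Then
\begin{equation}\label{dims}
\dim\PP^++\dim\PP^-\ge m-2\ell_\chi^2/\eta .
\end{equation}

Next we deal with $G$, if it is not empty. Choose an open set $O'$ with
$G\subset O'\Subset O$. Near the compact set $\pd O'$ the density of $\mu$ is
bounded below. So the mean value inequality and the maximum principle give
$\sup_{O'}|f|\le C_p\|f\|_\mu$ for all polynomials $f$. By Montel's theorem,
restriction to $L^2(G)$ is compact on the closure of the polynomials in
$L^2(\mu)$. Hence $\int_G|f|^2dx\le\eta\|f\|_\mu^2$ on a subspace $\mathcal G$
of finite codimension $n_0$, and $n_0$ does not depend on $m$.

From \eqref{bounds} we get
\begin{align*}
Q_p(H)&\ge M^{-1}\|\chi f\|_\mu^2-M\|(1-\chi)f\|_\mu^2-M\int_G|f|^2dx,\\
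Q_p(H)&\le\|\chi f\|_\mu^2-\|(1-\chi)f\|_\mu^2+M\int_G|f|^2dx .
\end{align*}
So $Q_p\ge\|f\|_\mu^2/(4M)$ on $\PP^+\cap\mathcal G$, and
$Q_p\le-\|f\|_\mu^2/4$ on $\PP^-\cap\mathcal G$. By \eqref{dims} and the law of
inertia, the nullity of the real form $Q_p$ on $\HH_m$ is at most
$16M^2\ell_\chi^2+4n_0$.
\end{proof}

\begin{lemma}\label{Lsign}
{\rm(i)} If $p\not\equiv1$ and $p-1$ has one sign, then $\nu(p)=0$. If moreover
$|\int(p-1)dx|\ge M^{-1}$, then $|Q_p(H)|\ge C^{-m}\|H\|^2$ for $H\in\HH_m$.

{\rm(ii)} Let $p$ be arbitrary, and let $p_t=tp$ in $\Om$ and $p_t=1$ outside.
Then $\nu(p_t)=0$ for all but countably many $t>0$.
\end{lemma}

\begin{proof}
(i) By \eqref{bounds}, $Q_p$ is definite and
$|Q_p(H)|\ge M^{-1}\int|p-1||f|^2dx$. Under the additional assumption, the set
$\Om_1=\{|p-1|\ge1/(2M)\}$ has area at least $1/(2M^2)$. So for every
$z'\in\mathbb{C}$, the mean of $\log|z-z'|$ over $\Om_1$ is at least
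$\log(1+|z'|)-C$. Factoring $f$, we find that the mean of $\log|f|$ over
$\Om_1$ is at least $\log\sup_B|f|-Cm$. Jensen's inequality now gives
$\int_{\Om_1}|f|^2dx\ge C^{-m}\sup_B|\nabla H|^2\ge C^{-m}\|H\|^2$.

(ii) Let $t'>t$ and $0\ne H\in\HH_m$, and let $v$ be the minimizer in \eqref{Q}
for $p_{t'}$. Then
$$
Q_{p_{t'}}(H)-Q_{p_t}(H)\ge(t'-t)\int_\Om p|\nabla(H+v)|^2dx .
$$
If this integral were zero, the Euler equation would give $\Delta v=0$ in
$\R^2$. Then $\nabla v=0$ and $H=0$, which is excluded. So each of the $2m$
ordered eigenvalues of $Q_{p_t}$ on $\HH_m$ increases strictly with $t$, and
vanishes at most once.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S4}

\subsection{Reduction to the Calder\'on problem}

Let $\Lambda_\gamma$ be the Dirichlet-to-Neumann map of
$\dv(\gamma\nabla\,\cdot)$ in $B$. We use two published theorems on measurable
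conductivities with $M_1^{-1}\le\gamma_1,\gamma_2\le M_1$.
\begin{itemize}
\item If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$
\cite{AP}.
\item If $\|\gamma_i\|_{H^s(B)}\le M_1$ and
$\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_{H^{1/2}\to H^{-1/2}}\le\eta\le1/2$,
then $\|\gamma_1-\gamma_2\|_{L^2(B)}\le C|\log\eta|^{-c}$, where $C,c$ depend
only on $M_1$ and $s$ \cite{CFR}.
\end{itemize}

\begin{lemma}\label{Lcal}
If $Y\equiv0$, then $(p,\rho)=(q,\sigma)$. If both pairs belong to $\UU_{M,s}$
and $\|Y(\la)\|\le\eta\le1/2$ for $|\la|\le\la_0/2$, then
$\|p-q\|_{L^2}+\|\rho-\sigma\|_{L^2}\le C|\log\eta|^{-c}$.
\end{lemma}

\begin{proof}
Let $\psi$ solve $\dv(p\nabla\psi)=\la_*\rho\psi$ in $B$ with $\psi=1$ on
$\pd B$, and define $\wt\psi$ likewise for $(q,\sigma)$. By the maximum
principle and the standard $L^\infty$ estimate, we can fix
$\la_*\in(0,\la_0/2]$, depending only on $M$, so that
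$1/2\le\psi,\wt\psi\le1$. If $U$ is a bounded solution of the same equation as
$\psi$, then $\dv(p\psi^2\nabla(U/\psi))=0$. Hence
$$
\Lambda_p=\Lambda(0),\qquad
\Lambda_{p\psi^2}f=\Lambda(\la_*)f-f\,\Lambda(\la_*)1 .
$$
If $Y\equiv0$, then \cite{AP} gives $p=q$ and $p\psi^2=q\wt\psi^2$. Thus
$\psi=\wt\psi$, and the equations for these functions give $\rho=\sigma$.

In the second case $\|\Lambda-\wt\Lambda\|\le C\eta$ at $0$ and at $\la_*$.
Multiplication by a function in $L^2(\pd B)$ is bounded from $H^{1/2}$ to
$H^{-1/2}$, and $H^s\cap L^\infty$ is an algebra. So \cite{CFR} applies to both
pairs of conductivities. With $\eta_1=|\log\eta|^{-1}$ we obtain
$$
\|p-q\|_{L^2}+\|\psi-\wt\psi\|_{L^2}\le C\eta_1^c .
$$
By Meyers' estimate \cite{Me}, $\nabla\wt\psi$ is bounded in $L^{2+c}(B)$.
Hence $\|(p-q)\nabla\wt\psi\|_{L^2}\le C\eta_1^c$. Testing the difference of
the two equations with $\psi-\wt\psi$ gives
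$\|\nabla(\psi-\wt\psi)\|_{L^2}\le C\eta_1^c$. Therefore
$$
\la_*(\rho\psi-\sigma\wt\psi)=\dv(p\nabla\psi-q\nabla\wt\psi)
$$
is at most $C\eta_1^c$ in $H^{-1}(B)$. It is also bounded in $H^s(B)$. By
interpolation it is at most $C\eta_1^c$ in $L^2(B)$, and the same then holds
for $\rho-\sigma$.
\end{proof}

We shall also use an elementary decomposition. Let $W'$ be a bounded operator
such that $W'_m=\Pi_mW'\Pi_m$ is invertible on the range of $\Pi_m$. Then
\begin{equation}\label{schur}
W'=W'\Pi_m(W'_m)^{-1}\Pi_mW'+W'',\qquad W''=(1-\Pi_m)W''(1-\Pi_m),
\end{equation}
and the first term has rank at most $2m+1$.

\subsection{Proof of Theorem \ref{T1}}

By Lemma~\ref{Lnull}, $r=\nu(p)+1$ is finite. We put $N=2r+2$. If $p-1$ has one
sign, then $N=4$ by Lemma~\ref{Lsign}. In this subsection the constants may
depend on $m$ and on the media.

{\bf First Step: Multiplicities of $A(k)$.}
Let $Z_m$ be the orthogonal projection onto the kernel of $\Pi_mW(0)\Pi_m$ in
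the range of $\Pi_m$. By \eqref{W0} and \eqref{WQ}, its rank is at most $r$.
Let $n_m(k)$ be the number of eigenvalues of $A(k)$ of modulus at least
$k^{2m+1}$, counted with multiplicity. We claim that for each $m\ge0$ and all
small $k$,
\begin{equation}\label{count}
2m+1-r\le n_m(k)\le2m+1+r .
\end{equation}

At least $2m+1-r$ singular values of $\Pi_mW(-k^2)\Pi_m$ stay away from zero as
$k\to0$. By \eqref{bessel}, $\Pi_mA\Pi_m$ has that many singular values
exceeding $ck^{2m}$, and hence so does $A$. This proves the lower bound.

For the upper bound we apply \eqref{schur} to $W'=W(-k^2)+Z_m$, for which
$(W'_m)^{-1}$ stays bounded as $k\to0$. Since $\|D(1-\Pi_m)\|\le k^{m+1}$, the
operator $A=DW'D-DZ_mD$ is within $O(k^{2m+2})$ of an operator of rank at most
$2m+1+r$. This proves \eqref{count}.

By \eqref{count}, $n_0\le N$ and $n_m-n_{m-1}\le N$ for small $k$. So for each
$m$ and all small $k$, every eigenvalue of $A(k)$ of modulus at least
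$k^{2m+1}$ has multiplicity at most $N$.

{\bf Second Step: The kernel of $A(k)$.}
Consider the $\ell^2$-valued functions $h(k)$, analytic at $k=0$, such that
$A(k)h(k)\equiv0$ and $h(0)$ has finitely many non-zero entries. Let
$\mathcal N$ be the linear space of their values $h(0)$. We claim that
$\dim\mathcal N\le r$.

Otherwise there are such functions $h_0,\dots,h_r$ whose values at $0$ are
independent and lie in the range of some $\Pi_m$. For each small $k$ we choose
$h=\sum c_ih_i(k)$ with $\sum|c_i|^2=1$ and $Z_mDh=0$. Since $D$ is injective,
$WDh=0$, and so $W'Dh=0$ with $W'$ as above. Hence
$$
\Pi_mDh=-(W'_m)^{-1}\Pi_mW'(1-\Pi_m)Dh=O(k^{m+1}).
$$
By \eqref{bessel}, $\Pi_mh=O(k)$. This contradicts
$\Pi_mh=\sum c_ih_i(0)+O(k)$.

{\bf Third Step: Choice of the directions.}
We consider the countable family consisting of $\mathcal N$ and of all
eigenspaces of dimension at most $N$ that belong to non-zero eigenvalues of the
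operators $A(1/l)$, where $l$ is a large integer. This family depends only on
$(p,\rho)$.

Let $h_1,\dots,h_d$ be a basis of one of these spaces, so that $d\le N$. The
$h_i$ are finitely supported or lie in the range of $D$. So the functions
$\theta\mapsto(h_i,\xi_\theta)$ are real-analytic and linearly independent.
Therefore $\det((h_i,\xi_{\theta_j}))_{i,j\le d}$ is a non-zero real-analytic
function of the angles. It follows that almost every
$(\theta_1,\dots,\theta_N)$ has this property:
\begin{equation}\label{sampling}
\text{if $h$ lies in one of the spaces and $(h,\xi_{\theta_i})=0$ for
$i=1,\dots,N$, then $h=0$.}
\end{equation}

{\bf Fourth Step: Completion of the proof.}
Fix such directions, and let $(q,\sigma)$ have the same data as $(p,\rho)$. Let
$\|y\|\le1$ and $g(k)=D(k)Y(-k^2)^*y$. By Proposition~\ref{key},
$$
(g,\xi_{\theta_i})=0,\qquad (A^jg,A\xi_{\theta_i})=0\quad\text{for all }j\ge0 .
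$$
Here $A\xi_{\theta_i}\in\ell^2$. So the spectral measure of $A$ for the pair
$g$, $A\xi_{\theta_i}$ has vanishing moments, and it is zero. If $g_x$ is the
component of $g$ in the eigenspace of an eigenvalue $x\ne0$, it follows that
$(g_x,\xi_{\theta_i})=0$ for all $i$.

Fix $m$, and let $k=1/l$ with $l$ large. By \eqref{sampling} and the First
Step, $g_x=0$ whenever $|x|\ge k^{2m+1}$. Thus $\|A(k)g(k)\|\le Ck^{2m+1}$
along this sequence. Since $m$ is arbitrary and $A(k)g(k)$ is analytic at $0$,
we conclude that $A(k)g(k)\equiv0$.

Suppose that $g\not\equiv0$. The function $g$ is analytic with values in
$\ell^1$, so $g(k)=k^nh(k)$ for some $n\ge0$, with $h(0)\ne0$. The $j$-th entry
of $g(k)$ is $O(k^{|j|})$. Hence $h(0)$ is supported in $|j|\le n$, and
$h(0)\in\mathcal N$. But $(h(0),\xi_{\theta_i})=0$ for all $i$, which
contradicts \eqref{sampling}.

Thus $g\equiv0$ for every $y$, that is, $Y\equiv0$. Lemma~\ref{Lcal} completes
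the proof.\qed

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

Both theorems follow from a quantitative form of the preceding argument. We put
$\Theta=\{\theta_1,\theta_2,\theta_1+\pi\}$.

\begin{lemma}\label{Ltwo}
There is a constant $C_1$ with the following property. Let $n\ge2$ and
$\beta\ge2$. Suppose that $|m_\rho|\ge\beta^{-1}$. Suppose also that for
$1\le m\le n$ we have $|\sin m(\theta_1-\theta_2)|\ge\beta^{-1}$, and that the
compression of $W(0)$ to the range of $\Pi_m-\Pi_0$ has an inverse of norm at
most $\beta$. Let $k=e^{-L}$ with $L\ge C_1(n^2+\log\beta)$, and let
\eqref{moments} hold for all $\|y\|\le1$, $j\ge0$ and $\theta'\in\Theta$. Then
$$
\|Y(-k^2)D(k)\|\le k^{n-1}.
$$
\end{lemma}

\begin{proof}
We write $\Gamma$ for quantities of the form $(C\beta2^nn!)^C$. The number of
such quantities that occur below does not depend on $n$. We take $C_1\ge700$ so
large that each of them is at most $k^{-1/4}$.

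{\bf First Step: Clusters of eigenvalues.}
We rescale the constant mode. Let
$$
\Psi=k\Pi_0+(1-\Pi_0),\qquad \wh D=D\Psi,\qquad
\wh W=\Psi^{-1}W(-k^2)\Psi^{-1}.
$$
Then $A=\wh D\wh W\wh D$, and \eqref{W0} gives
$\wh W=-m_\rho\Pi_0+W(0)+O(k)$. Hence $\|\wh W\|\le C$ and $\|\wh D\|\le k$.
For $1\le m\le n$ we have
\begin{equation}\label{graded}
\|(\Pi_m\wh W\Pi_m)^{-1}\|\le2\beta,\qquad
\|\wh D^{-1}\Pi_m\|\le\Gamma k^{-m},\qquad\|\wh D(1-\Pi_m)\|\le k^{m+1}.
\end{equation}
Order the eigenvalues of $A$ so that $|x_1|\ge|x_2|\ge\cdots$. The compression
$\Pi_mA\Pi_m$ gives a lower bound, and \eqref{schur} applied to $\wh W$ gives
an upper bound:
$$
|x_1|\le Ck^2,\qquad|x_{2m+1}|\ge\Gamma^{-1}k^{2m},\qquad
|x_{2m+2}|\le\Gamma k^{2m+2},\qquad1\le m\le n .
$$
So the eigenvalues form separated clusters, namely $\{x_1,x_2,x_3\}$ for $m=1$
and $\{x_{2m},x_{2m+1}\}$ for $2\le m\le n$. The moduli in the $m$-th cluster
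lie between $\Gamma^{-1}k^{2m}$ and $\Gamma k^{2m}$. Let $P_m$ be the spectral
projection of this cluster, and let $P_{>m}=1-P_1-\dots-P_m$.

{\bf Second Step: Two directions control each cluster.}
We first show that
\begin{equation}\label{DP}
\|\wh DP_{>m}\|\le\Gamma k^{m+1},\qquad0\le m\le n .
\end{equation}
This is clear for $m=0$. For $m\ge1$ and $h=P_{>m}h$, the vector
$$
\Pi_m\wh W\Pi_m\wh Dh=\wh D^{-1}\Pi_mAh-\Pi_m\wh W(1-\Pi_m)\wh Dh
$$
has norm at most $\Gamma k^{m+1}\|h\|$. Now \eqref{DP} follows from
\eqref{graded}.

Let $h=P_mh$ with $1\le m\le n$. Then $h=Ah'$, where $h'=P_mh'$ and
$\|h'\|\le\Gamma k^{-2m}\|h\|$. By \eqref{DP} for $m-1$, we have
$\|\wh W\wh Dh'\|\le\Gamma k^{-m}\|h\|$. Hence
$\|(1-\Pi_m)h\|_{\ell^1}\le\Gamma k\|h\|$ by \eqref{bessel}. For $m\ge2$ we
also have
$$
\|\Pi_{m-1}h\|_{\ell^1}\le\Gamma k^{1-m}\|\wh Dh\|\le\Gamma k\|h\| .
$$
Thus, up to an error of at most $\Gamma k\|h\|$, the value $(h,\xi_\theta)$
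equals
$$
i^m(h_me^{im\theta}+h_{-m}e^{-im\theta})\quad\text{if }m\ge2,\qquad
h_0+i(h_1e^{i\theta}+h_{-1}e^{-i\theta})\quad\text{if }m=1 .
$$
In the second case $h_0$ is the average of the values at $\theta_1$ and
$\theta_1+\pi$. The values at $\theta_1$ and $\theta_2$ give a system for
$h_{\pm m}$ whose determinant has modulus $2|\sin m(\theta_1-\theta_2)|$.
Absorbing the errors, we obtain
\begin{equation}\label{obs}
\|h\|\le\Gamma\max_{\theta\in\Theta}|(h,\xi_\theta)|\qquad\text{for }h=P_mh .
\end{equation}

{\bf Third Step: A polynomial filter.}
Let $g=D(k)Y(-k^2)^*y$ with $\|y\|\le1$. For $1\le m\le n$ we put
$$
\pi_m(x)=x^{4n}\prod_i(1-x/x_i),
$$
where $x_i$ runs through the clusters $1,\dots,m-1$. The moduli of the
coefficients of $\pi_m$ add up to at most $k^{-5n^2}$. So \eqref{moments} gives
$$
|(\pi_m(A)g,\xi_\theta)|\le k^{L/40-5n^2},\qquad\theta\in\Theta .
$$
We have $\pi_m(A)g=\pi_m(A)P_mg+\pi_m(A)P_{>m}g$. For $|x|\le\Gamma k^{2m}$,
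the product in $\pi_m$ lies between $1/2$ and $2$. Since $\Gamma\le k^{-1/4}$,
it follows that
$$
\|\pi_m(A)P_mg\|\ge\tfrac12k^{(2m+1/4)4n}\|P_mg\|,\qquad
|(\pi_m(A)P_{>m}g,\xi_\theta)|\le Ck^{(2m+7/4)(4n-1)} .
$$
In the second bound we moved one factor $A$ onto $\xi_\theta$ and used
$\|A\xi_\theta\|\le C$. Applying \eqref{obs} to $h=\pi_m(A)P_mg$ gives
$$
\|P_mg\|\le C\bigl(k^{L/40-13n^2-n-1/4}+k^{6n-2m-2}\bigr)\le Ck^{2n}.
$$
Finally $g=\wh D\Psi^{-1}Y^*y$, so the adjoint of \eqref{DP} gives
$\|P_{>n}g\|\le\Gamma k^n$. Adding the components, we find
$\|g\|\le k^{n-1}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The last sentence of the theorem is Lemma~\ref{Lsign}(i). Let $(q,\sigma)$ have
the same data as $(p,\rho)$. By \eqref{WQ} and Proposition~\ref{key}, for each
$n$ the hypotheses of Lemma~\ref{Ltwo} hold with some $\beta$ and all small
$k$. By \eqref{bessel}, $Y(-k^2)e_j=O(k^{n-1-|j|})$ as $k\to0$, for all $j$ and
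$n$. Since $Y$ is holomorphic, $Y\equiv0$, and Lemma~\ref{Lcal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\ep=\delta+e^{-T}$. We may assume that $\ep$ is smaller than any fixed
constant, since otherwise \eqref{stab} follows from the a priori bounds. By
\eqref{contrast}, \eqref{WQ} and Lemma~\ref{Lsign}(i), we can take $\beta=C^n$
in Lemma~\ref{Ltwo}. Its condition on $L$ then holds for $L\ge C_2n^2$, where
$C_2$ is a large constant.

Let $n$ be the largest integer such that $L_1:=C_2n^2\le|\log\ep|^{1/5}-1$.
Then $n\ge c|\log\ep|^{1/10}$, and we may assume $n\ge5$.
Proposition~\ref{key} and Lemma~\ref{Ltwo} apply for all $L\in[L_1,L_1+1]$.
With $l=\lfloor n/2\rfloor$ we have $\|D^{-1}\Pi_l\|\le k^{-l-1/4}$, and hence
$$
\|Y(\la)\Pi_l\|\le e^{-nL_1/4}\qquad\text{for }
-e^{-2L_1}\le\la\le-e^{-2L_1-2}.
$$
We apply the two constants theorem in the disc of radius $2e^{-2L_1}$, slit
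along this interval. After rescaling, this domain does not depend on $L_1$. So
$\|Y(\la)\Pi_l\|\le Ce^{-cnL_1}$ for $|\la|\le e^{-2L_1}$.

Next we use Hadamard's three circles theorem with the radii $e^{-2L_1}$,
$\la_0/2$ and $\la_0$. The weight of the inner circle is at least $c/L_1$.
Hence $\|Y(\la)\Pi_l\|\le Ce^{-cn}$ for $|\la|\le\la_0/2$. By \eqref{tail}, the
same bound holds for $\|Y(\la)\|$. Lemma~\ref{Lcal} now yields
$$
\|p-q\|_{L^2}+\|\rho-\sigma\|_{L^2}\le Cn^{-c}\le C|\log\ep|^{-\kappa}.
$$
Since $|\log\ep|\ge\min(|\log\delta|,T)-\log2$, this proves \eqref{stab}.
\end{proof}

\section{Conclusions}\label{S5}

For a penetrable body in the plane, the echoes of finitely many plane pulses
determine the whole Dirichlet-to-Neumann map, and with it both coefficients of
\eqref{wave}. The medium starts at rest, the receivers may lie on the
backscattering side only, and the geometry of the rays plays no role. When the
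contrast in $p$ has one sign and the excess mass is not zero, two pulses
suffice and give the estimate \eqref{stab}.

The results have three limitations. First, the proof rests on the logarithm in
\eqref{split}, which has no counterpart in $\R^3$, and we prove nothing there.
Second, exact uniqueness uses observations for all $t>0$; for finite $T$ we
have only \eqref{stab}, which is weaker than the Lipschitz estimates available
under the hypotheses of \cite{BCLY}. Third, we do not treat media with
$\nu(p)=\infty$, which include $p\equiv1$. By Lemma~\ref{Lnull}, such media
violate (S).

\end{document}
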